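# The Existence and Straightness of Dislocation Lines in Three-Dimensional Lattice Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The atomistic theory of dislocation cores usually assumes that the dislocation line is straight and that the displacement is periodic along it. This reduces the problem to two dimensions.

In the present work we drop both assumptions. We consider scalar displacements of a three-dimensional Bravais lattice with a finite-range many-body energy. We prove that for every direction, rational or not, there is a ground state containing a single dislocation line with that asymptotic direction. Conversely, every ground state with less than twice the energy of one line is either a perfect crystal or of this kind. Over a length $L$ the line wanders by at most $O(L^{1/2+\varepsilon})$, and at distance $r$ from it the strain agrees with linearised elasticity up to $O(r^{-3/2+\varepsilon})$. The results cover vortex lines in the XY model and a multi-string model of a BCC crystal.

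## 1. Introduction

A dislocation is a line defect in a three-dimensional crystal, but its atomistic analysis has mostly been carried out in a cross-section. One fixes a lattice direction, assumes that the displacement does not depend on the coordinate along it, and decomposes the displacement into a far-field predictor from continuum linearised elasticity (CLE) and a core corrector.

In this setting the decay of the corrector is estimated in [11], improved by means of crystal symmetries in [5], and expanded to higher order in [6]. These results take an equilibrium as given. Its existence is proved in [15] for a planar model of a screw dislocation with a class of nearest-neighbour pair potentials.

This leaves open whether energy minimisation in three dimensions produces dislocation lines at all, which directions they can have, and whether they are straight. The $\Gamma$-convergence results of [2, 9] identify a line tension at leading order, for the XY model and for dilute dislocations in linear elasticity. They do not resolve the core energy, which is smaller by a logarithm and which decides how the line moves through the lattice.

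There is a reason to doubt that all directions occur. If the line is modelled as a string in a periodic Peierls landscape, then ground states are minimal geodesics of a periodic metric. Hedlund [13] constructed such a metric on $\mathbb R^3$ whose minimal geodesics are asymptotic to the coordinate directions only; see also [4]. In codimension one, minimisers exist for every orientation [3, 8], but the proofs rely on an ordering which curves in space do not have.

We show that the long-range elastic field removes this obstruction. As in [5], atoms move parallel to the Burgers vector, but the displacement may now depend on all three coordinates. Our results are the following.

(1) Every unit vector is the direction of a ground state with a single dislocation; see Theorem 2.2. No symmetry of the potential and no information about the core are needed.

(2) Below twice the energy of a line there are no other nontrivial ground states; see Theorem 2.3. In particular, the asymptotic straightness of the line and the validity of the CLE predictor follow from minimality, with algebraic rates.

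The closest results concern the Ginzburg–Landau equation in $\mathbb R^3$. Sandier and Shafrir [21] show that entire minimisers below the energy of one line are constant. Liu and Zhao [18] show that nonconstant minimisers below twice this energy are straight vortices. Their improvement of flatness uses the stress tensor identity, which comes from continuous translation invariance. A lattice has no such identity, and this is why it can pin a dislocation. We replace it by a discrete variation: two arcs of the line are exchanged, each together with its atomistic core.

**Outline:** Section 2 introduces the model and states the main results. Section 3 gives their counterparts for finite computational cells. Section 4 discusses what remains open, and Section 5 contains the proofs.

## 2. Main results

### 2.1. Atomistic model for a dislocation line

Let $\Lambda\subset\mathbb R^3$ be a Bravais lattice with basis $\rho_1,\rho_2,\rho_3$. We measure displacements in units of the Burgers vector. By slip invariance they are maps $u:\Lambda\to\mathbb T:=\mathbb R/\mathbb Z$. Whenever a real number is required, an element of $\mathbb T$ is identified with its representative in $(-\frac12,\frac12]$.

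Let $\mathcal R\subset\Lambda\setminus\{0\}$ be a finite interaction range containing all $\rho_i$ and $\rho_i+\rho_j$. We write $D_\rho u(x)=u(x+\rho)-u(x)$, $Du=(D_\rho u)_{\rho\in\mathcal R}$, and $F\cdot\mathcal R=(F\cdot\rho)_{\rho\in\mathcal R}$ for $F\in\mathbb R^3$. We make two assumptions on the site potential.

**(V1)** $V:\mathbb T^{\mathcal R}\to[0,\infty)$ is Lipschitz. Its zeros, called *wells*, are finitely many homogeneous strains $F\cdot\mathcal R$, $F\in\mathcal F$, with $0\in\mathcal F$.

**(V2)** Near each well, $V$ is $C^3$ with positive definite Hessian. The elastic form $G\mapsto\nabla^2V(F\cdot\mathcal R)[G\cdot\mathcal R,G\cdot\mathcal R]$ is the same for all wells.

We allow several wells because a BCC crystal and its twin have the same energy. Put $H=\nabla^2V(0)$. After a linear change of coordinates and multiplication of $V$ by a constant, the unit cell has volume one and
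$$H[G\cdot\mathcal R,G\cdot\mathcal R]=|G|^2 .$$

The energy in a set $U$ is
$$E(u;U)=\sum_{x\in\Lambda\cap U}V(Du(x)).$$
We call $u$ a *minimiser in $U$* if no change at finitely many sites of $U$ lowers the total energy, and a *ground state* if this holds for $U=\mathbb R^3$. No constraint is placed on the number or shape of dislocations in the competitors. For a fixed, sufficiently small $\delta_0>0$, the *core* of $u$ is
$$\mathcal C=\{x\in\Lambda: V(Du(x))\ge\delta_0\}.$$

The CLE predictor for a line with direction $t\in\mathbb S^2$ is the angle $\hat u_t$ about the axis $\mathbb Rt$, divided by $2\pi$. It satisfies
$$\nabla\hat u_t(x)=\frac{t\times x}{2\pi|t\times x|^2},\qquad E(\hat u_t;B_r)=(2\kappa+o(1))\,r\log r,\qquad \kappa:=\frac1{4\pi}.$$
We therefore measure energy by the ratio
$$\Theta(x,r)=\frac{E(u;B_r(x))}{2\kappa\, r\log r}.$$

### 2.2. Ground states with a single dislocation

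**Definition 2.1.** A displacement $u$ *contains a single dislocation with direction $t$* if $\mathcal C\neq\emptyset$ and there is $F\in\mathcal F$ such that the following hold for every $\gamma\in(0,\frac12)$.

(a) Every plane orthogonal to $t$ passes within a fixed distance of $\mathcal C$, and
$$|(x-y)\times t|\lesssim|x-y|^{1-\gamma}\qquad\text{for all }x,y\in\mathcal C .$$

(b) If $y$ is a core point nearest to $x\in\Lambda$ and $|x-y|$ is large enough, then
$$|Du(x)-F\cdot\mathcal R-D\hat u_t(x-y)|\lesssim|x-y|^{-1-\gamma}.$$

(c) $\Theta(y,r)\to1$ as $r\to\infty$, uniformly in $y\in\mathcal C$.

Assumptions (V1) and (V2) are in force throughout.

**Theorem 2.2 (Existence in every direction).** *For every $t\in\mathbb S^2$ there is a ground state that contains a single dislocation with direction $t$.*

**Theorem 2.3 (Classification).** *Let $u$ be a ground state with $\liminf_{R\to\infty}\Theta(0,R)<2$. Then either $u(x)=F\cdot x+\mathrm{const}$ for some $F\in\mathcal F$, or $u$ contains a single dislocation with some direction $t$. The constants in Definition 2.1 depend only on the model and on $\gamma$.*

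**Remark 2.4.** The estimates hold uniformly along the whole line. Relative to the elastic field of the actual curved line, the corrector strain decays at almost the rate $r^{-2}$ of [11]; see Lemma 5.9. The slower rate in (b) comes from the wandering allowed by (a).

*Idea of the proof.* A leading-order analysis shows that on every large scale the core is close to some line. This does not prevent the direction from drifting between scales, so a rate is needed.

Up to small errors, the energy is the self-inductance of the line plus a core energy. Nothing is known about the core energy except that it is local and invariant under lattice translations. We therefore cut the line at four lattice points and exchange two arcs. The core energy changes only near the cuts. If the line has height $A$ over a length $L$, the inductance changes on the scale $A^2/L$, which dominates when $A\gg L^{1/2+\varepsilon}$. The rescaled line then minimises an explicit nonlocal quadratic form under all exchanges. We show that only affine functions have this property.

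### 2.3. The XY model and a BCC model

Consider an energy $\sum_x\sum_i\phi_i(D_{\rho_i}u(x))$. Suppose that each $\phi_i:\mathbb T\to[0,\infty)$ is Lipschitz, vanishes only at $0$, and is $C^3$ near $0$ with $\phi_i''(0)>0$. Let $V$ be a weighted sum of the bond energies in the block $\{\sum n_i\rho_i:n_i\in\{0,1,2\}\}$, with positive weights that give each bond total weight one. Then (V1) and (V2) hold. This includes the XY model, $\phi_i(s)=\sin^2\pi s$, and the model $\phi_i(s)=\operatorname{dist}(s,\mathbb Z)^2$.

A BCC crystal is a triangular array of $\langle111\rangle$ strings. Label the atoms by $n\in\mathbb Z^3$, with $n_3$ running along a string. The strings are offset by $p(n)=(n_1-n_2)/3$. A multi-string model of the type used in [12], with a sinusoidal potential between strings, is
$$\sum_{\text{in-plane bonds}}\Big(\cos 2\pi D_\rho(u+p)+\tfrac12\Big)+k\sum_x\operatorname{dist}(D_{\rho_3}u,\mathbb Z)^2,\qquad k>0 .$$
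The first sum can be regrouped as $\frac14\sum_T\big|\sum_{x\in T}e^{2\pi i(u+p)(x)}\big|^2$, over in-plane triangles $T$. Summing over a block as before gives a potential with exactly two wells, $u=0$ and the twin $u=-2p$. Both are nondegenerate, and the symmetry $u+p\mapsto-(u+p)$ exchanges them. Hence (V1) and (V2) hold.

## 3. Finite cell approximation

The main estimate is local, so it also applies in computational cells. For $x\in\mathcal C$ define the flatness
$$\alpha(x,s)=\min_{|\tau|=1}\ \max_{y\in\mathcal C\cap B_s(x)}\frac{|(y-x)\times\tau|}{s}.$$

**Theorem 3.1 (Interior flatness).** *Let $\Theta_0<2$ and $\gamma\in(0,\frac12)$. There are $c,C>0$ such that every minimiser in $B_R$, $R\ge2$, with $\Theta(0,R)\le\Theta_0$ satisfies*
$$\alpha(x,s)\le Cs^{-\gamma}\qquad\text{for }x\in\mathcal C\cap B_{cR},\quad 1\le s\le R^{1/40}.$$

The standard boundary condition clamps the exterior atoms to the CLE predictor. The next result shows that the direction imposed in this way survives down to the atomic scale. It contains Theorem 2.2.

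**Theorem 3.2 (Clamped cells).** *Let $u_R$ minimise the energy among displacements equal to $\hat u_t$ outside $B_R$. Every sequence $R\to\infty$ has a subsequence along which, for suitable lattice vectors $x_R=o(R)$, the translates $u_R(\cdot+x_R)$ converge pointwise to a ground state containing a single dislocation with direction $t$.*

## 4. Conclusion

We have shown that a dislocation line of any direction exists as a ground state of the three-dimensional lattice, and that minimality forces a single line to be asymptotically straight. Neither result requires knowledge of the core structure or of the Peierls barrier.

Several questions remain. We do not know whether the wandering exponent $\frac12$ is optimal, or whether the energy bound in Theorem 2.3 holds for every ground state. We make no claim about uniqueness or strong stability. Finally, the kinematics are scalar. For vectorial displacements the line tension is anisotropic and some directions can be unstable [9], so the statement itself would have to change.

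## 5. Proofs

### 5.1. Auxiliary results

Write $e(x)=V(Du(x))$. Let $F(x)\in\mathcal F$ label a well nearest to $Du(x)$, and put $\tilde u(x)=u(x)-F(x)\cdot x$. Since $\mathcal R$ contains $\rho_i$ and $\rho_i+\rho_j$, the stencil $Du(x)$ determines $D_{\rho_j}u(x+\rho_i)$. Hence neighbouring sites outside the core lie in the same well, and
$$|D\tilde u(x)|^2\lesssim E(u;B_C(x)).\tag{5.1}$$

If a ball of radius $r$ carries energy $E\ll r^2$, the level sets of $F(\cdot)$ have perimeter $\lesssim E$ in it. By the relative isoperimetric inequality, one *majority well* occupies all but $O(E^{3/2})$ sites. We may take this well to be $0$, by subtracting a linear function from $u$ and translating the argument of $V$. Core sites and sites in other wells are called *exceptional*.

Taylor expansion near $0$, and the Lipschitz bound elsewhere, give
$$\big|V(A+X)-V(A)-H[A,X]-\tfrac12H[X,X]\big|\lesssim(|A|^2+|X|^2)|X|\tag{5.2}$$
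for all $A,X\in\mathbb R^{\mathcal R}$. A minimiser in $U$ therefore satisfies, for real $\varphi$ with finite support in $U$,
$$\Big|\sum H[Du,D\varphi]\Big|\lesssim\sum|Du|^2|D\varphi| .\tag{5.3}$$

Let $\mathcal I$ denote trilinear interpolation, and set
$$\psi=\mathcal Ie^{2\pi i\tilde u},\qquad j(\psi)=\tfrac1{2\pi}\operatorname{Im}(\bar\psi\nabla\psi).$$

**Lemma 5.1.** *Let $G$ be a Lipschitz vector field and $\varphi:\Lambda\to\mathbb C$, one of them with compact support. Then*
$$\Big|\int G\cdot\nabla\mathcal I\varphi-\sum_xH[G(x)\cdot\mathcal R,D\varphi(x)]\Big|\lesssim\sum_x\|\nabla G\|_{L^\infty(B_C(x))}|D\varphi(x)| .$$
*The same holds with $j(\psi)$ and $D\tilde u$ in place of $\nabla\mathcal I\varphi$ and $D\varphi$, with the additional error $\sum_x\|G\|_{L^\infty(B_C(x))}|D\tilde u(x)|^2$.*

*Proof.* Write each $D_\rho\varphi$ as a sum of differences along a fixed lattice path. Both expressions become sums of $D_{\rho_i}\varphi(x)$ multiplied by local linear functionals of $G$. For constant $G$ both functionals equal $G\cdot\rho_i^*$, where $(\rho_i^*)$ is the dual basis. This proves the first claim.

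Where $D\tilde u$ is small, $\tilde u$ has a local real lift and $j(\psi)=\nabla\mathcal I\tilde u+O(|D\tilde u|^2)$. The remaining sites are covered by the additional error. ∎

Mollification compares the lattice energy with a Ginzburg–Landau energy, with the sharp constant. Let $\eta\ge0$ be a radial mollifier supported in $B_1$, and let $\eta_K=K^{-3}\eta(\cdot/K)$.

**Lemma 5.2.** *Let $K$ be large, $w=\eta_K*\psi$ and $\bar e(x)=K^{-3}E(u;B_{CK}(x))$. Then*
$$\frac{|\nabla w(x)|^2}{8\pi^2}\le\sum_y\eta_K(x-y)e(y)+CK^{-1/4}\bar e(x),$$
$$(1-|w(x)|^2)^2+K^{-3}\int_{B_K(x)}|w-\psi|^2\lesssim K^2\bar e(x).$$

*Proof.* The second estimate follows from (5.1) and Poincaré's inequality. If $K^3\bar e\ge K^{5/4}$, the first follows from $|\nabla w|\lesssim K^{-1}$.

Otherwise the ball contains $O(K^2)$ exceptional sites. Define $MA\in\mathbb R^3$ by $\xi\cdot MA=H[\xi\cdot\mathcal R,A]$. By Cauchy–Schwarz, $|MA|^2\le H[A,A]$. Lemma 5.1 gives
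$$\nabla w(x)=\sum_y\eta_K(x-y)MD\psi(y)+O(K^{-1}\bar e^{1/2}).$$
Sites within distance $C$ of an exceptional site contribute $O(K^{-1/2}\bar e^{1/2})$. At every other site, $|MD\psi|\le2\pi\sqrt{2e}+Ce$. Since $\bar e\le K^{-7/4}$ and $\sum_y\eta_K(x-y)=1+O(K^{-1})$, another application of Cauchy–Schwarz completes the proof. ∎

We identify 1-currents with vector-valued measures, and use the following result.

**Theorem 5.3 (Jerrard–Soner [16], Alberti–Baldo–Orlandi [1]).** *Let $U\subset\mathbb R^3$ be a bounded Lipschitz domain and $\epsilon_n\to0$. Suppose that $w_n:U\to\mathbb C$ and that*
$$\mathcal G_n:=\frac1{|\log\epsilon_n|}\int_U\frac{|\nabla w_n|^2}{8\pi^2}+\frac{(1-|w_n|^2)^2}{\epsilon_n^2}$$
*is bounded. Then a subsequence of $\operatorname{curl}j(w_n)$ converges, in the dual of $C_c^{0,\beta}(U)$ for every $\beta\in(0,1]$, to an integer multiplicity rectifiable 1-current $J$ without boundary in $U$. Along this subsequence, $\liminf\mathcal G_n\ge\kappa|J|(U)$.*

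### 5.2. Large-scale limits of minimisers

Let $r_n\to\infty$ and $\lambda_n>0$. Assume that either (A) $\lambda_n^2=\log r_n$, or (B) $\lambda_n^2=o(\log r_n)$. Let $E(u_n;B_{r_n})\lesssim\lambda_n^2r_n$, where the centre of the ball is arbitrary and is taken as the origin. Set
$$\mu_n=\frac1{\lambda_n^2r_n}\sum_xe_n(x)\,\delta_{x/r_n}.$$
Let $\psi_n,w_n$ be the maps above, composed with $x\mapsto r_nx$. Here $K_n\to\infty$ is any sequence with $\log K_n=o(\log r_n)$.

The next proposition is a lattice version of known facts about Ginzburg–Landau minimisers; compare [17], [18, Proposition 2.1] and, for part (c), [20].

**Proposition 5.4.**

(a) *Along a subsequence, locally in $B_1$, we have $\mu_n\rightharpoonup\mu$, $\operatorname{curl}j(\psi_n)\to J$, and $j(\psi_n)/\lambda_n\rightharpoonup\nabla h$ in $L^2$. Here $J$ is an integral cycle, which vanishes in case (B), and*
$$\mu\ge\kappa|J|+\tfrac12|\nabla h|^2dx .$$

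(b) *If $u_n$ is a minimiser in $B_{r_n}$, then equality holds, $h$ is harmonic, and $J$ is a locally finite sum of disjoint oriented chords with positive integer multiplicities.*

(c) *If in case (A) $\mu=\kappa|J|$ and $J$ is a line with direction $\tau$, then for every $\xi\in\mathbb R^3$,*
$$(8\pi^2\lambda_n^2)^{-1}|\partial_\xi w_n|^2dx\rightharpoonup\tfrac\kappa2|\xi\times\tau|^2|J| .$$

*Proof of (a).* Put $g_n(\psi)=|\nabla\psi|^2+r_n^2(1-|\psi|^2)^2$. By (5.1), $\int g_n(\psi_n)\lesssim\lambda_n^2$ locally. Theorem 5.3 provides $J$, and shows that $J=0$ in case (B).

Fix $p=5/4$. On a ball, the curl has a bounded right inverse from divergence-free fields in $W^{-1,p}$ to $L^p$ [10]. Since $W_0^{1,5}\subset C^{0,2/5}$, on each smaller ball we can write
$$j(\psi_n)=\nabla\varphi_n+\beta_n,\qquad\beta_n\to\beta\ \text{ in }L^p,\qquad\operatorname{curl}\beta=J,$$
with $\beta=0$ in case (B). We also have $\|\beta_n\|_p\lesssim\|\operatorname{curl}j(\psi_n)\|_1\lesssim\lambda_n^2$, which covers subsequences with $\lambda_n\to0$. In all cases, after subtracting constants and passing to a subsequence,
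$$\beta_n/\lambda_n\to0,\qquad\varphi_n/\lambda_n\to h\qquad\text{in }L^p .\tag{5.4}$$

We have $\|w_n-\psi_n\|_2\lesssim K_n\lambda_n/r_n$ and
$$2\pi\big(j(\psi)-j(w)\big)=\operatorname{Im}\big((\bar\psi-\bar w)\nabla(\psi+w)\big)+\nabla\operatorname{Im}\big(\bar w(\psi-w)\big).$$
So $w_n$ has the same limits $J$ and $\nabla h$. Lemma 5.2 and lower semicontinuity give $\mu\ge\frac12|\nabla h|^2dx$. Lemma 5.2 and Theorem 5.3, with $\epsilon_n=K_n^{3/2}/r_n$, give $\mu\ge\kappa|J|$. The two measures are mutually singular, so the bounds add.

*Proof of (b).* There are $O(\lambda_n^2r_n^{7/4})$ exceptional sites. Insert $\varphi=\zeta(\cdot/r_n)$, with $\zeta\in C_c^\infty(B_1)$, into (5.3), and use Lemma 5.1. This gives
$$r_n\int j(\psi_n)\cdot\nabla\zeta=O(\lambda_n+\lambda_n^2r_n^{3/4})=o(\lambda_nr_n).$$
Hence $h$ is harmonic. We now construct a competitor by the method of Luckhaus [19].

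*Choice of a sphere and a grid.* By Fubini's theorem and Fatou's lemma, almost every concentric ball $B\Subset B_1$ has the following properties along a subsequence:

- $\mu(\partial B)=0$, and the slice of $J$ on $\partial B$ is a finite sum of signed points;
- $\int_{\partial B}g_n(\psi_n)\lesssim\lambda_n^2$, and the $L^p$ convergences above hold on $\partial B$;
- only $o(\lambda_n^2r_n)$ exceptional sites lie within distance $C$ of $r_n\partial B$.

Divide $\partial B$ into cells uniformly bi-Lipschitz to squares of side $\delta$, and let $\Sigma$ be their 1-skeleton. Implicit constants may depend on $B$ but not on $\delta$, and we let $n\to\infty$ first. Averaging over rotations, we can arrange that $\int_\Sigma g_n(\psi_n)\lesssim\lambda_n^2/\delta$ along a further subsequence, and that the convergences hold on $\Sigma$. We can also arrange that $\Sigma$ avoids the slice and that Stokes' formula for $\beta$ holds on each cell.

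Since $\lambda_n^2=o(r_n)$, we have $|\psi_n|\to1$ uniformly on $\Sigma$. Write $\psi_n=|\psi_n|e^{2\pi i\vartheta_n}$ there. The derivative of $\vartheta_n$ differs from the tangential part of $j(\psi_n)$ by $O(\lambda_n^2/(\delta r_n))$ in $L^1(\Sigma)$. For large $n$, the degree of $\psi_n$ around each cell is therefore the flux of $J$ through it.

*The interior.* Let $m$ be the least total length of a family of chords with the same boundary as $J\llcorner B$. Then $m\le|J|(B)$. Perturb an optimal family so that the chords are disjoint, their endpoints stay in the same cells, and their length is at most $m+\delta$. Close them up by disjoint polygonal arcs outside $B$.

Let $\Omega$ be the solid angle of the resulting cycle, divided by $4\pi$. It is $\mathbb T$-valued, and its $k$-th derivatives are $O(\operatorname{dist}^{-k})$. In case (B) take $\Omega=0$. Put $y_n=\Omega+\lambda_nh+c_n$, with constants $c_n$. Taylor expansion of $V$ gives
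$$E\Big(y_n\big(\tfrac{\cdot}{(1-\delta)r_n}\big);(1-\delta)r_nB\Big)\le\Big(\kappa(m+\delta)+\tfrac12\int_B|\nabla h|^2+o(1)\Big)\lambda_n^2r_n .\tag{5.5}$$
Indeed, in case (A) the mixed term is $O(\lambda_nr_n)$, and the cubic and discretisation errors are $O(r_n)$. In case (B) these errors are $O(\lambda_n^2+\lambda_n^3)$.

*The shell.* The degrees of $\vartheta_n$ and $y_n$ agree on every cell, so $\vartheta_n-y_n$ has a real lift on $\Sigma$. Its derivative is $O(\lambda_n)$ in $L^2(\Sigma)$ for fixed $\delta$. By (5.4) we can choose $c_n$ so that the lift is $o(\lambda_n)$ uniformly.

We define a complex-valued map $Z_n$ on $B\setminus(1-\delta)B$. On the outer sphere it is $\psi_n$. On the inner sphere it is $e^{2\pi iy_n(\cdot/(1-\delta))}$, with the modulus cut off linearly within distance $1/r_n$ of the chords. On the radial walls over $\Sigma$ we interpolate modulus and phase linearly. The total $g_n$-energy on all these faces is $\lesssim\lambda_n^2$. Extending $0$-homogeneously into each three-dimensional cell gives $\int g_n(Z_n)\lesssim\delta\lambda_n^2$.

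Extend $Z_n$ by the same two formulas on either side of the shell. We obtain a lattice displacement by keeping $u_n$ outside, using the displacement in (5.5) inside, and taking the phase of the cell average of $Z_n$ at each site whose cell meets the shell. Since $V(A)\lesssim|A|^2$, Poincaré's inequality bounds its energy near the shell by $(C\delta+o(1))\lambda_n^2r_n$. The $o(1)$ accounts for the energy and the exceptional sites in the two boundary layers.

By minimality, letting $n\to\infty$ and then $\delta\to0$,
$$\mu(B)\le\kappa m+\tfrac12\int_B|\nabla h|^2 .$$
Together with (a), this gives equality of the measures and $|J|(B)=m$. Thus $J\llcorner B$ minimises mass and is a sum of chords. Two distinct chords cannot cross, since reconnecting them would shorten $J$.

*Proof of (c).* By Lemma 5.2, every limit of $(8\pi^2\lambda_n^2)^{-1}\operatorname{Re}(\nabla\bar w_n\otimes\nabla w_n)$ has the form $\kappa P|J|$, with $P\ge0$ and $\operatorname{tr}P\le1$. The potential term is $o(\lambda_n^2)$. Let $A$ be positive definite, and apply Theorem 5.3 locally after the substitution $x=A^{1/2}x'$. This gives
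$$A:P\ge(\det A)^{1/2}|A^{-1/2}\tau| .$$
Equality holds at $A=\mathrm{Id}$. Differentiating there yields $P=\frac12(\mathrm{Id}-\tau\otimes\tau)$. ∎

### 5.3. Qualitative flatness of the core

**Lemma 5.5.** *If $u$ is a minimiser in $B_r(x)$, with $x\in\Lambda$ and $\Theta(x,r)\le\frac12$, then $e(x)\le C_\varepsilon r^{-2+\varepsilon}$ for every $\varepsilon>0$.*

*Proof.* Fix $\sigma\le\frac14$. We claim that $E(u;B_{\sigma r}(x))\le2\sigma^3E(u;B_r(x))$ for $r\ge r_0(\sigma)$. If not, apply Proposition 5.4 to a sequence of counterexamples. Use case (B) with $\lambda_n^2=E(u_n;B_{r_n})/r_n$ if $\Theta\to0$, and case (A) otherwise. The chords have total length at most $1$, so they miss $B_{1/2}$. Since $|\nabla h|^2$ is subharmonic, $\mu(\bar B_\sigma)\le\sigma^3\mu(B_1)$, a contradiction.

The claim preserves the hypothesis $\Theta\le\frac12$. Iterate it down to the scale $r_0$, with $\sigma$ small in terms of $\varepsilon$. ∎

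From now on fix $\Theta_0\in[\frac32,2)$.

**Lemma 5.6.** *There is $c_0>0$ with the following property. Let $u_n$ be a minimiser in $B_{R_n}$ with $\Theta(0,R_n)\le\Theta_0$. Let $|x_n|\le c_0R_n$, $s_n\to\infty$ and $s_n/R_n\to0$. Along a subsequence, the rescalings about $x_n$ by $s_n$ converge on all of $\mathbb R^3$, as in case (A), to $\mu=\kappa|J|$. Here $J$ is zero or one line of multiplicity one. Moreover, $(\mathcal C_n-x_n)/s_n\to\operatorname{spt}J$ locally in the Hausdorff sense.*

*Proof.* Choose $c_0$ with $4\sqrt{1-4c_0^2}>2\Theta_0$. In a limit of minimisers with $\Theta\le\Theta_0$, at most one chord, counted with multiplicity, meets $\bar B_{2c_0}$. For $|y|\le c_0$ and a small fixed $\sigma$, it follows that
$$\mu(\bar B_\sigma(y))\le2\kappa\sigma+C\sigma^3<3\kappa\sigma .$$
Hence, for large $r$, the bound $\Theta(x,r)\le\Theta_0$ implies $\Theta(y,\sigma r)\le\frac32$ whenever $|y-x|\le c_0r$.

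By iteration, $\Theta(x_n,\sigma^kR_n)\le\frac32$ for all $k\ge1$, down to a fixed scale. So Proposition 5.4 applies on every ball, and $\mu(B_r)\le3\kappa r$ along a sequence $r\to\infty$. This forces $\nabla h=0$ and leaves room for at most one line.

By Lemma 5.5, core points accumulate only on $\operatorname{spt}J$. Conversely, in a ball without core points, $j(\psi_n)/|\psi_n|^2$ is curl-free and differs from $j(\psi_n)$ by $o(1)$ in $L^1$. So $J$ vanishes there. ∎

We record the consequences for one minimiser, in the range $|x|\le c_0R$ and $s_0\le s\le R/s_0$, with $s_0$ large. Overlapping balls $B_s(x)$ have the same majority well, which we take to be $0$. For $x\in\mathcal C$, the set $\mathcal C\cap B_s(x)$ is within Hausdorff distance $o(s)$ of a diameter, and $\Theta(x,s)=1+o(1)$. These errors are uniform as $s_0\to\infty$.

The *circulation* along a closed lattice path is the sum of the representatives of the differences of $\tilde u$ along it. Since $J$ has multiplicity one, the circulation around the diameter, at distance $s/2$, is $\pm1$. Let $\tau(x,s)$ be an optimal direction in $\alpha(x,s)$, oriented so that this circulation is $+1$. If $B_s(x)\subset B_{s'}(x')$ and $s'\le4s$, then
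$$|\tau(x,s)-\tau(x',s')|\lesssim\alpha(x,s)+\alpha(x',s').\tag{5.6}$$
Indeed, both lines approximate the same two core points, at distance about $s/2$ from each other.

At most points the direction does not drift over a wide range of scales.

**Lemma 5.7.** *In Lemma 5.6 write $L=s_n$, and suppose that $J$ has direction $t$. Fix $N$ and small $\delta,\nu>0$. The set of $x\in\mathcal C_n\cap B_{NL}(x_n)$ with $|\tau(x,s)-t|>\nu$ for some $s\in[L^\delta,L]$ is covered by balls whose radii are at least $L^\delta$ and sum to $o(L)$.*

*Proof.* Take $K=\log L$, and let $w$ be the unscaled mollified map. Proposition 5.4(c) gives
$$\int_{B_{(N+1)L}(x_n)}|\partial_tw|^2=o(L\log L).$$
We have $\tau(x,L)=t+o(1)$, and by (5.6) $\tau$ changes by $o(1)$ when the scale doubles. Each point of the set therefore has a scale $s\in[L^\delta,L]$ with $\nu\le|\tau(x,s)-t|\le2\nu$. Lemma 5.6 and Proposition 5.4(c), applied at that scale, give
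$$\int_{B_s(x)}|\partial_tw|^2\ge c_\nu s\log s\ge c_\nu\delta\,s\log L .$$
Vitali's covering lemma completes the proof. ∎

### 5.4. Decay of the corrector around a curved line

In this subsection and the next we consider a sequence of minimisers as in Lemma 5.6 and drop the index. We move the origin to a core point. We let $L\to\infty$ in such a way that $B_{L^{20}}$ lies in the original ball of radius $c_0R$.

Fix a small $\varepsilon>0$ and put $\ell_0=L^\varepsilon$. Constants may depend on $\varepsilon$. We write $A\preceq B$ if $A\le C_\varepsilon L^{C_0\varepsilon}B$, where $C_0$ is independent of $\varepsilon$.

**Lemma 5.8.** *There is a closed oriented polygon $\Gamma$ with the following properties.*

(a) *Its length in any ball of radius $s$ is $\lesssim s$. In $B_{L^{11}}$ its vertices are core points, its edges have length at most $\ell_0$, and the arc between two points $x,y$ has length $\lesssim\ell_0+|x-y|$.*

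(b) *Every core point in $B_{L^{11}}$ is within distance $C\ell_0$ of $\Gamma$.*

(c) *For a lattice loop in $B_{2L^{10}}$ at distance at least $C\ell_0$ from $\Gamma$, the circulation equals the linking number with $\Gamma$.*

(d) *For $x\in\mathcal C\cap B_{L^9}$ and $C\ell_0\le s\le L^9$, the polygon runs through $B_s(x)$ once, in the direction $\tau(x,s)$. It backtracks by at most $o(s)+O(\ell_0)$.*

*Proof.* Join two core points in $B_{L^{14}}$ if their distance is at most $\ell_0$. Let $x,y\in\mathcal C\cap B_{L^{13}}$ have distance $s>\ell_0$. There is a core point within $s/10$ of their midpoint. Repeating this, we connect $x$ and $y$ by a chain in $B_{Cs}(x)$.

In a shortest chain within this ball, every second vertex is $\ell_0$-separated from the others. A ball of radius $\ell_0/2$ about a core point carries energy $\gtrsim\ell_0\log\ell_0$, and the total energy is $\lesssim s\log s$. So the chain has $\lesssim s/\ell_0$ edges.

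Choose core points near $\pm L^{12}\tau(0,L^{12})$ and connect them by a shortest path in the graph. The bound just proved gives the arc estimate in (a) along the whole path. The path lies within $o(L^{12})$ of a line through the origin. Close it by boundedly many edges at distance $\sim L^{12}$ from the origin. This proves (a).

In a ball $B_s(x)$ about a core point, the path lies within $o(s)$ of a diameter. Two of its points with the same coordinate along this diameter are joined by an arc of length $o(s)+O(\ell_0)$. This is the bound on backtracking.

Suppose that a core point $x\in B_{L^{11}}$ has distance $s\ge C\ell_0$ from $\Gamma$. Then $s=o(L^{12})$. The two branches starting at a nearest point avoid $B_s(x)$, so they leave $B_{10s}(x)$ at the same end of the diameter. This contradicts the bound on backtracking and proves (b).

The circulations around plaquettes define an integral cycle $J_u$ on the dual lattice, supported within distance $C$ of the core. The circulation of a loop is the intersection number of $J_u$ with a spanning surface. Parametrise the path by arclength. Averaging the parameters of nearby points gives, by (a) and (b), a Lipschitz function $\pi$ near $\operatorname{spt}J_u\cap B_{L^{11}/2}$ with $|\Gamma(\pi(x))-x|\lesssim\ell_0$.

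By the constancy theorem, $\pi_\#J_u$ has constant integer multiplicity $m$ on the parameter interval corresponding to $B_{3L^{10}}$. The straight homotopy from the identity to $\Gamma\circ\pi$ stays within $C\ell_0$ of $\Gamma$. For loops as in (c), the circulation is therefore $m$ times the linking number. Some loop has circulation one, so $m=\pm1$. Orient $\Gamma$ so that $m=1$. This gives (c) and the direction in (d). ∎

Let $\Omega$ be the $\mathbb T$-valued normalised solid angle of $\Gamma$, defined arbitrarily on $\Gamma$ itself. Set
$$\mathbf B=\nabla\Omega=\operatorname{curl}\int_\Gamma\frac{dy}{4\pi|\cdot-y|},\qquad\bar{\mathbf B}=\eta*\mathbf B,\qquad d=1+\operatorname{dist}(\cdot,\Gamma).$$
The length bound in Lemma 5.8(a) implies
$$|\nabla^k\bar{\mathbf B}|\lesssim d^{-1-k},\qquad D\Omega=\bar{\mathbf B}\cdot\mathcal R+O(d^{-2}),\qquad\sum_{B_s(x)}d^{-2}\lesssim s\log s\quad(s\ge2).\tag{5.7}$$

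**Lemma 5.9.** *After adding a constant to $u$, we have $u=\Omega+v$ in $B_{2L^4}$, where $v$ is real-valued and*
$$|v|\preceq d^{-1},\qquad|Dv|\preceq d^{-2}.$$

*Proof.* By Lemma 5.6, the hypothesis of Lemma 5.5 holds on $B_{d(x)/4}(x)$ when $d(x)\ge C\ell_0$. Hence $|Du|\preceq d^{-1}$ in $B_{2L^{10}}$. For $d\le C\ell_0$ this bound is trivial.

By Lemma 5.8(c), $u-\Omega$ has a real lift $v$ outside a tube of radius $C\ell_0$, with $|Dv|\preceq d^{-1}$. On the scale $\ell_0$ the tube is nearly a round cylinder. Two nearby sites outside the doubled tube are therefore joined outside the tube by a path of length $O(\ell_0)$. Inside the doubled tube, choose the lift within $1$ of its value at a nearest site outside. Then $|Dv|\preceq d^{-1}$ throughout $B_{L^{10}}$, and
$$|Du-\bar{\mathbf B}\cdot\mathcal R-Dv|\preceq d^{-2}.$$

Since $\operatorname{div}\bar{\mathbf B}=0$, Lemma 5.1 and (5.3) yield
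$$\Big|\sum H[Dv,D\varphi]\Big|\preceq\sum d^{-2}|D\varphi|$$
for $\varphi$ supported in $B_{L^{10}/2}$. By the Hahn–Banach theorem, the sum on the left equals $\sum g\cdot D\varphi$ for some $g$ supported in $B_{L^{10}}$ with $|g|\preceq d^{-2}$.

The lattice Green's function $\mathsf G$ of $H$ satisfies $|D^k\mathsf G(x)|\lesssim(1+|x|)^{-1-k}$ for $k\ge1$ [11]. Put $v_1(x)=\sum_yg(y)\cdot D\mathsf G(y-x)$. Split the sum into the ball of radius $d(x)/2$ and dyadic shells, and use (5.7). This gives $|v_1|\preceq d^{-1}$ and $|Dv_1|\preceq d^{-2}$.

The difference $v_2=v-v_1$ solves the homogeneous linear equation in $B_{L^{10}/2}$. By (5.7), the root mean square of $Dv_2$ there is $\preceq L^{-10}$. The interior estimate for constant-coefficient equations gives $|Dv_2|\preceq L^{-10}$ in $B_{2L^4}$. After subtracting a constant, $|v_2|\preceq L^{-6}$ there. Since $d\lesssim L^4$ in this ball, the lemma follows. ∎

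### 5.5. Exchange of two arcs

Let $t=\tau(0,L)$ and write $x=zt+x^\perp$. Fix $p\in\mathbb R$ and $0<\ell<b$; constants may now depend on these numbers. By Lemma 5.7 there are vertices $x_1,\dots,x_4$ of $\Gamma$ such that
$$(z_1,\dots,z_4)/L\to(p,\ p+\ell,\ p+b,\ p+b+\ell),\qquad|\tau(x_i,s)-t|\le\tfrac1{100}\ \text{ for }\ell_0\le s\le L .$$
They cut $\Gamma$ into arcs $P_i$ from $x_i$ to $x_{i+1}$, $i=1,2,3$, and an outer arc $P_0$. Define the lattice vectors
$$m_0=0,\qquad m_1=x_4-x_2,\qquad m_2=x_1-x_2+x_4-x_3,\qquad m_3=x_1-x_3 .$$
Then $\Gamma'=\sum_i(P_i+m_i)$ is a closed polygon, in which $P_1$ and $P_3$ have changed places.

For a kernel $k$, set
$$N_k(P,P')=\int_P\int_{P'}k(x-x')\,dx\cdot dx',\qquad\Delta(k)=N_k(\Gamma',\Gamma')-N_k(\Gamma,\Gamma).$$
For $\bar k=\eta*\eta*|\cdot|^{-1}$, we have $\frac12\int|\bar{\mathbf B}|^2=N_{\bar k}(\Gamma,\Gamma)/8\pi$. This is the scalar form of the classical formula for the energy of a loop [14].

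**Lemma 5.10.** *There is a displacement $u'$, equal to $u$ outside $B_{L^4/2}$, such that*
$$\Big|E(u';B_{L^4})-E(u;B_{L^4})-\frac{\Delta(\bar k)}{8\pi}\Big|\preceq1 .$$
*In particular, minimality gives $\Delta(\bar k)\ge-C_\varepsilon L^{C_0\varepsilon}$.*

*Proof.* *Separation of the pieces.* Fix a large $N$. By Lemma 5.8(d) and the choice of $x_i$, a point of $\Gamma$ at distance $s\in[C\ell_0,NL]$ from $x_i$ satisfies $z-z_i\ge s/2$ if it comes after $x_i$, and $z-z_i\le-s/2$ if it comes before. The pieces therefore leave each cut in opposite cones, both in $\Gamma$ and in $\Gamma'$.

Let $\varrho_i$ be the distance to the endpoints of $P_i$. For small $c$ and large $C$, define
$$U_i=\{\operatorname{dist}(\cdot,P_i)<c\varrho_i,\ \varrho_i>C\ell_0\}.$$
On $U_i$, all other pieces of $\Gamma$ and of $\Gamma'-m_i$ are at distance $\gtrsim\varrho_i$, and are farther away than $P_i$. Hence the sets $U_i$ are disjoint, and so are the sets $U_i+m_i$.

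Define $U_i^-$ in the same way, with $c/2$ and $2C$. Outside $\bigcup U_i^-$, the distance to the old cut points is $\preceq d$. The analogous statement holds for $\Gamma'$, whose associated quantities we mark with a prime.

*The competitor.* Choose cut-offs $\chi_i$ supported in $U_i$, equal to one within the interaction range of $U_i^-$, with $|\nabla\chi_i|\lesssim1/\varrho_i$. Choose a standard cut-off $\chi$, equal to one on $B_{L^4/4}$ and supported in $B_{L^4/2}$. Outside $B_{CL}$, the function $\Omega-\Omega'$ has a real lift of size $O(L^2|x|^{-2})$, with gradient $O(L^2|x|^{-3})$. Set
$$u'=\Omega'+v',\qquad v'=\chi\sum_i(\chi_iv)(\cdot-m_i)+(1-\chi)(v+\Omega-\Omega').$$
Then $u'=u$ where $\chi=0$, and Lemma 5.9 gives $|Dv'|\preceq(d')^{-2}$.

On $U_i$, the difference $\phi_i=\Omega'(\cdot+m_i)-\Omega$ is the solid angle of a cycle in which $P_i$ has cancelled. It is locally harmonic, and $|\nabla^k\phi_i|\lesssim\varrho_i^{-k}$ for $k\ge1$. At lattice sites on $P_i+m_i$ we define $\Omega'$ so that this identity remains true.

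*The core energy.* Let
$$W(x)=V(Du(x))-\tfrac12\int_{\text{cell}(x)}|\bar{\mathbf B}|^2,$$
and define $W'$ likewise. By (5.2), (5.7) and the bounds on $Dv$ and $Dv'$, we have $|W|\preceq d^{-3}$ and $|W'|\preceq(d')^{-3}$. Outside the sets $U_i^-$, respectively $U_i^-+m_i$, these densities are controlled by the inverse cube of the distance to four points. Their sums over these parts of $B_{L^4}$ are thus $\preceq1$.

For $x\in U_i^-$ we have
$$Du'(x+m_i)=Du(x)+\nabla\phi_i(x)\cdot\mathcal R+O(\varrho_i^{-2}),\qquad\bar{\mathbf B}'(\cdot+m_i)=\bar{\mathbf B}+\nabla\phi_i .$$
Apply (5.2), using $|Du-\bar{\mathbf B}\cdot\mathcal R|\preceq d^{-2}$. The terms $\bar{\mathbf B}\cdot\nabla\phi_i+\frac12|\nabla\phi_i|^2$ cancel between the two parts of $W'-W$. Since $d\lesssim\varrho_i$, we are left with
$$|W'(x+m_i)-W(x)|\preceq d^{-2}\varrho_i^{-1}.$$
By (5.7), the sum of the right-hand side over each dyadic shell around a cut is $\preceq1$. There are $O(\log L)$ shells. Hence $|\sum_{B_{L^4}}(W'-W)|\preceq1$.

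Finally, $|\bar{\mathbf B}'-\bar{\mathbf B}|\lesssim L^2|x|^{-3}$ outside $B_{CL}$. The region outside $B_{L^4}$ therefore contributes $O(1)$ to $\int(|\bar{\mathbf B}'|^2-|\bar{\mathbf B}|^2)$. ∎

### 5.6. A Liouville lemma

For functions $g_1,g_2:\mathbb R\to\mathbb R^2$, put
$$q_r(g_1,g_2)=\int\big(g_1(z+r)-g_1(z)\big)\cdot\big(g_2(z+r)-g_2(z)\big)\,dz,\qquad Q(g_1,g_2)=\int_0^\infty q_r(g_1,g_2)\frac{dr}{r^3}.$$
For a compact interval $I$, let $g_I$ be the continuous function that equals $g$ on $I$ and is constant on either side.

Given $f$, an interval $I=[p,p+\ell]$ and $b>\ell$, put $h=f(\cdot+b)-f$. Exchanging the arcs of the graph of $f$ over $I$ and $I+b$ produces the graph of
$$\tilde f=f+h_I-h_I(\cdot-b).$$
Expanding the square gives
$$\begin{aligned}\delta q_r&:=\int|\tilde f(z+r)-\tilde f(z)|^2-|f(z+r)-f(z)|^2\,dz\\&=-2q_r(h-h_I,h_I)-2q_r(h_I,h_I(\cdot-b)).\end{aligned}\tag{5.8}$$
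This compares $f$ with its own translate, in the spirit of the crossing argument in [3].

**Lemma 5.11.** *Let $\gamma\in(0,\frac12)$, and suppose that*
$$|f(z)-f(z')|\lesssim(1+|z|)^\gamma|z-z'|^{1-\gamma}\qquad\text{for }|z-z'|\le1 .\tag{5.9}$$
*Then $r^{-3}\delta q_r$ is integrable on $(0,\infty)$. If its integral is nonnegative for all $p$ and all $0<\ell<b$, then $f$ is affine.*

*Proof.* Fix $b$. The function $h$ is locally $C^{0,1-\gamma}$ and grows at most like $|z|^\gamma$. We use the following bound repeatedly. Let $g_1,g_2$ have these two properties, let $g_1$ be constant on a bounded interval, and let $g_2$ be constant on either side of that interval. Then
$$|q_r(g_1,g_2)|\lesssim\min(r^{3-2\gamma},r^{1+\gamma}).\tag{5.10}$$
Indeed, the integrand vanishes unless $[z,z+r]$ contains an endpoint of the interval. Since $\gamma<\frac12$, the bound is integrable against $r^{-3}$.

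The last term in (5.8) vanishes for $r<b-\ell$, and is $O(r\ell^{2-2\gamma})$ otherwise. This proves integrability.

Fix a compact interval $I_0$ and put $g=h_{I_0}$. For small $\ell$ and $I\subset I_0$, the hypothesis and (5.8) give
$$Q(h-h_I,h_I)\le C\ell^{2-2\gamma}\le C\ell .$$
Moreover, $h_I=g_I$, so $Q(g-g_I,g_I)=Q(h-h_I,h_I)-Q(h-g,g_I)$.

Integrate over those $p$ for which $I\subset I_0$. The last term becomes $Q(h-g,G)$, where $G=\int g_I\,dp$. We have $dG=m\,dg$ for a weight $m$ whose supremum and total variation are at most $2\ell$. Integration by parts shows that $G$ has Hölder seminorm $O(\ell)$. By (5.10), $|Q(h-g,G)|\lesssim\ell$.

The values of $p$ for which $I$ contains an endpoint of $I_0$ have measure $2\ell$, and for them $Q(g-g_I,g_I)$ is bounded by (5.10). For all other $p$, the function $g_I$ is constant. Altogether,
$$\int_{\mathbb R}Q(g-g_I,g_I)\,dp\le C\ell .\tag{5.11}$$

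Write $q_r=q_r(g,g)$ and $T(\ell)=\int_\ell^\infty r^{-3}q_r\,dr$. We claim that
$$\int_{\mathbb R}Q(g-g_I,g_I)\,dp=\ell T(\ell)-\frac{q_\ell}{2\ell}=\tfrac12\big(\ell^2T(\ell)\big)' .\tag{5.12}$$
For smooth $g$, use the formula
$$q_r(g_1,g_2)=\iint(r-|z-z'|)_+\,g_1'(z)\cdot g_2'(z')\,dz\,dz' .$$
With $s=|z-z'|$, we have $\int_0^\infty r^{-3}(r-s)_+dr=1/(2s)$. The set of $p$ with $z\in I$ and $z'\notin I$ has measure $\min(\ell,s)$. So the left side of (5.12) is the quadratic form in $g'$ with kernel $\frac12\min(1,\ell/s)$. The middle expression has the same kernel, because
$$\ell\int_\ell^\infty r^{-3}(r-s)_+dr-\frac{(\ell-s)_+}{2\ell}=\tfrac12\min(1,\ell/s).$$
The general case follows by mollification and (5.10).

Since $q_r\lesssim r^{2-2\gamma}$, we have $\ell^2T(\ell)\to0$ as $\ell\to0$. Integrating (5.11) and (5.12) shows that $T$ is bounded, that is, $\int_0^\infty r^{-3}q_r\,dr<\infty$.

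This forces $g$ to be constant, as in [7]. Indeed, $q_{2r}\le4q_r$, so the integral over $[r/2,r]$ is at least the integral over $[r,2r]$. All these integrals must therefore vanish.

As $I_0$ and $b$ were arbitrary, $f(\cdot+b)-f$ is constant for every $b$. Since $f$ is continuous, it is affine. ∎

### 5.7. Proofs of the main theorems

Use a smooth dyadic partition of unity to write $|x|^{-1}=\sum_sk_s(x)$, where $s\in2^{\mathbb Z}L$. Each $k_s$ is radial, is supported in $\{s/2\le|x|\le2s\}$, and satisfies $|\nabla^jk_s|\lesssim s^{-1-j}$.

Suppose that $\Gamma$ runs through $B_{Cs}$ in the direction $t$, within distance $\theta s$ of the axis $\mathbb Rt$. In this ball, the difference between $\Gamma$ and the axis bounds a ruled surface of area $\lesssim\theta s^2$. Stokes' theorem gives
$$\big|\operatorname{curl}(k_s*\Gamma)(x)-\operatorname{curl}(k_s*\mathbb Rt)(x)\big|\lesssim\theta/s\qquad\text{for }|x|\lesssim s .\tag{5.13}$$

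*Proof of Theorem 3.1.* **Selection of a scale.** Put $S(x)=(c_0R-|x|)^{1/20}$ and
$$M=\sup\Big\{\frac{\alpha(x,s)}{s^{-\gamma}+(s/S(x))^\gamma}:\ x\in\mathcal C\cap B_{c_0R},\ s\ge1\Big\}.$$
This is finite because $\alpha\le1$. A uniform bound on $M$ proves the theorem with $c=c_0/2$. A similar selection of scales is used in [18].

Suppose that $M\to\infty$ along a sequence of minimisers. Choose a point and a scale $L$ that attain at least half the supremum, and move the origin to that point. Then $L\to\infty$ and $L/S\to0$, so Sections 5.4 and 5.5 apply. Put $a=\alpha(0,L)$. We have $a\ge L^{-\gamma}$, and $a\to0$ by Lemma 5.6. For core points $x\in B_{L^{15}}$,
$$\alpha(x,s)\lesssim\theta(s):=a\max(s/L,L/s)^\gamma .$$
Choose $\varepsilon$ so small that $C_0\varepsilon<1-2\gamma$. Every quantity that is $\preceq1$ is then $o(a^2L)$.

**The limiting graph.** Let $t=\tau(0,L)$. Summing (5.6) over dyadic scales gives $|\tau(x,s)-t|\lesssim\theta(s)+\theta(L+|x|)$. Hence, for points $x,x'$ of $\mathcal C$ or $\Gamma$ in $B_{L^9}$ and for $\ell_0\le s\le L^9$,
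$$|x-x'|\le s\quad\Longrightarrow\quad|x^\perp-x'^\perp|\lesssim s\big(\theta(s)+\theta(L+|x|)\big).\tag{5.14}$$
Identify $t^\perp$ with $\mathbb R^2$ and apply the map $x\mapsto(z/L,\ x^\perp/(aL))$. The first coordinates of the core points become dense, by Lemma 5.6. By (5.14), along a subsequence the images of $\mathcal C$ and $\Gamma$ converge locally to the graph of a function $f$ satisfying (5.9), with $f(0)=0$.

The function $f$ is not affine, since otherwise $\alpha(0,L)=o(a)$. We will show that, for every exchange,
$$\frac{\Delta(\bar k)}{a^2L}\longrightarrow\int_0^\infty\delta q_r\,\frac{dr}{r^3}.\tag{5.15}$$
The limit is nonnegative by Lemma 5.10. Lemma 5.11 then gives a contradiction.

Since $\bar k(x)=|x|^{-1}$ for $|x|\ge2$, the kernel $\bar k-\sum_{s\ge C\ell_0}k_s$ is bounded and has range $O(\ell_0)$. Self-interactions of the pieces cancel in $\Delta$. This kernel therefore contributes only near the cuts, and its contribution is $\preceq1$. It remains to treat the terms $\Delta(k_s)$.

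**Small scales, $C\ell_0\le s\le cL$.** Only pairs of pieces that meet at a cut contribute. Translate the cut to the origin, and let $P$ end and $P'$ start there. Truncate both on leaving $B_{Cs}$; by Lemma 5.8(a) the discarded parts do not interact. The truncated arcs have length $\lesssim s$ and satisfy $|x^\perp|\lesssim s\theta(s)$.

Write $dx\cdot dx'=dz\,dz'+dx^\perp\cdot dx'^\perp$. Since $k_s$ is even in $x^\perp$,
$$k_s(x-x')=k_s((z-z')t)+O(\theta(s)^2/s).$$
The integral of $k_s((z-z')t)\,dz\,dz'$ depends only on the endpoints of the arcs. By the cone property it equals the value for two opposite half-lines, which is the same at every cut.

In the transverse term, integrate by parts in both variables. The boundary terms vanish, because $x^\perp=0$ at the cut and the kernel vanishes at the far ends. What remains is $O((s\theta(s))^2\,s^{-3}\,s^2)$. There are four old cuts and four new ones, so the constant terms cancel, and
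$$|\Delta(k_s)|\lesssim s\,\theta(s)^2=a^2L\,(s/L)^{1-2\gamma}.\tag{5.16}$$

**Large scales, $s\ge CL$.** The cycle $Z=\Gamma'-\Gamma$ has length $\lesssim L$ and lies within $CaL$ of the axis. It bounds a ruled surface of area $\lesssim aL^2$ in the same tube. Hence
$$|N_{k_s}(Z,Z)|\lesssim a^2L^4s^{-3}.$$

The term $N_{k_s}(\Gamma,Z)$ is the flux of $\operatorname{curl}(k_s*\Gamma)$ through this surface. We claim that this field is $O(\theta(s)/s)$ there. The claim is trivial if $\theta(s)\gtrsim1$, which covers all $s\ge L^2$. Otherwise (5.13) applies. The field of the axis vanishes on the axis, so it is $O(aL/s^2)$ in the tube. Thus
$$|\Delta(k_s)|\lesssim a^2L\,(L/s)^{1-\gamma}.\tag{5.17}$$

**A fixed ratio $\sigma=s/L$.** Rescale by $L$, and regard $k_\sigma$ also as a function of $r=|z-z'|$. Truncate $\Gamma$ and $\Gamma'$ at the same two distant points. This does not change $\Delta$.

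In the longitudinal term,
$$k_\sigma(x-x')=k_\sigma(r)+\frac{k_\sigma'(r)}{2r}|x^\perp-x'^\perp|^2+O(a^4).$$
The contribution of $k_\sigma(r)$ depends only on the endpoints, so it cancels between the two curves. After two integrations by parts, the transverse term becomes
$$\tfrac12\iint|x^\perp-x'^\perp|^2\,\nabla^2k_\sigma(x-x')[dx,dx'],$$
up to boundary terms that are the same for both curves.

The rescaled curves have bounded length and converge as currents to a segment of the axis. On them, $x^\perp/a-f(z)$ and $x^\perp/a-\tilde f(z)$, respectively, tend to zero uniformly. Therefore
$$\frac{\Delta(k_s)}{a^2L}\longrightarrow\int_0^\infty\Big(k_\sigma''(r)+\frac{k_\sigma'(r)}r\Big)\delta q_r\,dr .$$

By (5.16) and (5.17) we may sum over $\sigma\in2^{\mathbb Z}$. The brackets sum to $2r^{-3}-r^{-3}=r^{-3}$, and their absolute values sum to $O(r^{-3})$. This proves (5.15), and with it the theorem. ∎

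*Proof of Theorem 2.3.* There are arbitrarily large $R$ with $\Theta(0,R)\le\Theta_0<2$. So Lemma 5.6 applies to any sequence of centres and any $s_n\to\infty$.

If $\mathcal C=\emptyset$, then $\Theta(x,s)\to0$ for every $x$. Lemma 5.5 gives $e\equiv0$, and hence $u=F\cdot x+\mathrm{const}$.

Otherwise Lemma 5.6 gives property (c). We may then take $\Theta_0=\frac32$, so that all constants below are independent of $u$. Theorem 3.1 gives $\alpha(x,s)\lesssim s^{-\gamma}$ for all $x\in\mathcal C$ and $s\ge1$. By (5.6), $\tau(x,s)$ converges as $s\to\infty$ to a vector $t$ independent of $x$, and
$$|\tau(x,s)-t|\lesssim s^{-\gamma}.$$
This proves the estimate in (a). The midpoint construction in Lemma 5.8 works down to a fixed scale, so any two core points are joined by a chain with bounded steps. The projection of $\mathcal C$ onto $\mathbb Rt$ is unbounded in both directions. This proves the rest of (a).

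For (b), move $y$ to the origin, put $L=|x|$, and normalise the majority well to $0$. Lemma 5.9 and (5.7) give
$$|Du(x)-\mathbf B(x)\cdot\mathcal R|\preceq L^{-2}.$$
Both $\Gamma$ and $\mathbb Rt$ have distance $\gtrsim L$ from $x$, so only scales $s\gtrsim L$ contribute to $\mathbf B(x)-\nabla\hat u_t(x)$. For $s\le L^8$ use (5.13) with $\theta\lesssim s^{-\gamma}$. For larger $s$ use the trivial bound $C/s$. Summing gives
$$|\mathbf B(x)-\nabla\hat u_t(x)|\lesssim L^{-1-\gamma}.$$
Taking $\varepsilon$ small proves (b). ∎

*Proof of Theorems 3.2 and 2.2.* The minimiser $u_R$ exists by compactness, and
$$E(u_R;B_{2R})\le E(\hat u_t;B_{2R})=(4\kappa+o(1))R\log R .$$
Rescale by $R$ and apply Proposition 5.4(a) on $B_2$. The limiting cycle has mass at most $4$ and agrees with the oriented line $\mathbb Rt$ outside $\bar B_1$. It is therefore this line, and $\mu=\kappa|J|$. In particular, $\Theta(0,R)\to1$.

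By a diagonal argument, there are $L\to\infty$ with $L/R\to0$ such that the rescalings by $L$ also converge to $\mathbb Rt$. Apply Lemmas 5.6 and 5.7 with $\delta=1/40$, and let $\nu\to0$ slowly. We obtain core points $x_R\in B_L$ with $\tau(x_R,L^{1/40})\to t$. Theorem 3.1 and (5.6) carry this direction down to fixed scales:
$$|\tau(x_R,s)-t|\le Cs^{-\gamma}+o(1)\qquad\text{for }s_0\le s\le L^{1/40}.\tag{5.18}$$

Since $\mathbb T$ is compact, a subsequence of $u_R(\cdot+x_R)$ converges pointwise to some $u$. By continuity of $V$, the limit is a ground state and $0\in\mathcal C$. Lemma 5.6 gives $\Theta(0,s)\le\frac32$ for all large $s$. By Theorem 2.3, $u$ contains a single dislocation with some direction $t'$.

Limits of core points are core points, so (5.18) implies $t'=\pm t$. For large fixed $s$, the circulation around $\mathbb Rt$ at distance $s/2$ equals $+1$ along the sequence. It passes to the limit, because the strains on this loop are close to the well. Hence $t'=t$. ∎
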